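\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{A short proof of the classification of finite dimensional representations of infinitesimal Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
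Ding and Tsymbaliuk computed the Shapovalov determinant of the infinitesimal Cherednik algebra $H_\zeta(\gl_n)$ and found its irreducible finite dimensional representations, together with their characters. We deduce these results from one product formula for the eigenvalues of the Shapovalov form. The formula is proved by fixing the highest weight and varying $\zeta$: an eigenvalue in degree $d$ is a homogeneous polynomial of degree $d$ in $\zeta$, and it vanishes on $d$ distinct hyperplanes.
\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a short proof of the theorem of Ding and Tsymbaliuk \cite{DT} on the finite dimensional representations of the infinitesimal Cherednik algebras $H_\zeta(\gl_n)$. These algebras, introduced in \cite{EGG}, are generated by $\gl_n$, its vector representation $V$, and the dual $V^*$. The commutator of $V$ with $V^*$ depends linearly on a polynomial $\zeta(z)$. For $\zeta=1$ the spaces $V$ and $V^*$ generate a Weyl algebra, and for $\zeta=z$ one obtains $U(\mathfrak{sl}_{n+1})$. The theorem determines which irreducible highest weight modules $L(\lambda)$ are finite dimensional, and says that the $\gl_n$ types of such a module fill a rectangular box.

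The proof in \cite{DT} first computes the Shapovalov determinant by the method of \cite{KK}. This takes a calculation of the top term in $\lambda$, an irreducibility statement for the possible factors, and the Jantzen filtration. The box is then obtained by following submodules along paths in the lattice of $\gl_n$ types, from the highest and from the lowest weight. A second approach is provided by Losev and Tsymbaliuk \cite{LT}, who identify $H_\zeta(\gl_n)$ with a central quotient of a finite $W$-algebra and, in their Section 4.5, compare the classification with that of Brundan and Kleshchev \cite{BK}. We replace these arguments by a degree count in the parameter $\zeta$. As functions of $\zeta$ all the factors are linear, and each occurs at most once in a given eigenvalue of the form. Thus there is no irreducibility to prove and no multiplicity to determine.

The paper is arranged as follows. In Section \ref{sec:shap}, we find the eigenvalues of the operator $T$ that compares the Shapovalov form for $\zeta$ with the form for $\zeta=1$, and multiply them to get the determinant. The operator $T$ is an analogue of the inverse of Dunkl's intertwining operator (see \cite{DJO}). Related norm formulas are known for rational Cherednik algebras \cite{DG} and for the tensor product of a symmetric power with a $\gl_n$ Verma module \cite{KO}; we do not use them. In Section \ref{sec:casimir}, we prove the required facts about the Casimir element. That section is a shortened form of the computation in \cite{DT}, Section 3, which builds on \cite{EGG}, Section 4. In Section \ref{sec:finite}, we read off the classification and the characters from the kernel of $T$, and show that every admissible box occurs. The only result about $H_\zeta(\gl_n)$ that we assume is the PBW theorem of \cite{EGG}.

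\section{Basic Definitions}

Let $y_1,\ldots,y_n$ be the standard basis of $V=\CC^n$ and $x_1,\ldots,x_n$ the dual basis of $V^*$. The trace form identifies $\Sym(\gl_n)$ with the polynomial functions of a matrix $A$. For $y\in V$ and $x\in V^*$, let $r_j(y,x)\in U(\gl_n)$ be obtained by symmetrizing the coefficient of $s^j$ in
\begin{equation}\label{eq:gen}
(x,(1-sA)^{-1}y)\det(1-sA)^{-1}.
\end{equation}
Given a polynomial $\zeta(z)=\sum_j\zeta_jz^j$, the algebra $H_\zeta=H_\zeta(\gl_n)$ is generated by $U(\gl_n)$, $V$ and $V^*$, with relations
\[
[g,y]=g(y),\quad [g,x]=g(x),\quad [y,y']=[x,x']=0,\quad [y,x]=\sum_j\zeta_jr_j(y,x)
\]
for $g\in\gl_n$, $y,y'\in V$ and $x,x'\in V^*$. By \cite{EGG}, Theorem 4.2, multiplication $\CC[x]\otimes U(\gl_n)\otimes\CC[y]\to H_\zeta$ is bijective for every $\zeta$, where $\CC[x]=\Sym(V^*)$ and $\CC[y]=\Sym(V)$. Transposing $A$ in \eqref{eq:gen} shows that $H_\zeta$ has an anti-involution $\sigma$ with $\sigma(e_{ij})=e_{ji}$ and $\sigma(x_i)=y_i$. We fix an arbitrary $m\geq1$ and let $\zeta$ range over the space $\mathcal Z$ of all polynomials of degree at most $m$.

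Write $\gl_n=\nn_0^-\oplus\hh\oplus\nn_0^+$ for the usual triangular decomposition. Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\hh^*=\CC^n$, let $\Delta^+(\gl_n)=\{\eps_i-\eps_j:i<j\}$, and let $\rho=(\frac{n-1}2,\ldots,\frac{1-n}2)$. For a weight $\lambda$ we always put
\[
(\ell_1,\ldots,\ell_n)=\lambda+\rho .
\]
The Verma module of $\gl_n$ is denoted by $M_0(\lambda)$. If $\lambda$ is \emph{dominant}, that is, $\lambda_i-\lambda_{i+1}\in\NN$ for all $i<n$, then $V_\lambda$ is its finite dimensional irreducible quotient. For $a\in\NN^n$ we use the multi-index notation $x^a$, $y^a$, $a!$ and $|a|=\sum a_i$.

If $E$ is a $\gl_n$ module, we let $V$ act on it by zero and induce to $H_\zeta$. The result is $\CC[x]\otimes E$, which we grade by the degree in $x$. The actions of $\gl_n$ and $V^*$ on this space do not depend on $\zeta$. The action of $V$ is \emph{linear} in $\zeta$, because
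\begin{equation}\label{eq:action}
y\cdot x_{i_1}\cdots x_{i_d}u=\sum_{j=1}^d x_{i_1}\cdots x_{i_{j-1}}[y,x_{i_j}]x_{i_{j+1}}\cdots x_{i_d}u\qquad(u\in E).
\end{equation}
For $\zeta=1$, the element $y_i$ acts as $\partial/\partial x_i$.

Taking $E=M_0(\lambda)$ gives the Verma module $M(\lambda)$ of $H_\zeta$, with highest weight vector $v_\lambda$ and unique irreducible quotient $L(\lambda)$. Put $\nn^-=\nn_0^-\ltimes V^*$ and $\nn^+=\nn_0^+\ltimes V$. These are Lie algebras, and $M(\lambda)$ is free of rank one over $U(\nn^-)$.

We will use two standard decompositions of $\gl_n$ modules. For dominant $\lambda$, Pieri's rule \cite{FH} states that
\begin{equation}\label{eq:pieri}
\CC[x]\otimes V_\lambda\cong\bigoplus_a V_{\lambda-a},\qquad a\in\NN^n,\quad a_i\leq\lambda_i-\lambda_{i+1}\text{ for }i<n.
\end{equation}
Call $\lambda$ \emph{generic} if $\lambda_i-\lambda_j\notin\ZZ$ for $i\neq j$. In that case the modules $M_0(\mu)$, $\mu\in\lambda+\ZZ^n$, have pairwise distinct central characters. Hence they are irreducible, and the Verma filtrations of their tensor products with finite dimensional modules (\cite{Hu}, Theorem 3.6) give
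\begin{equation}\label{eq:generic}
V\otimes M_0(\lambda)\cong\bigoplus_{j=1}^nM_0(\lambda+\eps_j),\qquad
M(\lambda)=\bigoplus_{a\in\NN^n}M_{(a)},\quad M_{(a)}\cong M_0(\lambda-a).
\end{equation}
The summand $M_{(a)}$ lies in degree $|a|$ and does not depend on $\zeta$.

\section{Shapovalov Form}\label{sec:shap}

\begin{definition}
The \emph{Shapovalov form} on $M(\lambda)$ is the bilinear form $S$ for which $S(uv_\lambda,v)$ is the coefficient of $v_\lambda$ in $\sigma(u)v$, where $u\in U(\nn^-)$ and $v\in M(\lambda)$. We write $S_\nu(\lambda)$ for its matrix on the weight space $M(\lambda)_{\lambda-\nu}$, in a fixed basis of $U(\nn^-)_{-\nu}$.
\end{definition}

Let $\partial=d/dz$. As in \cite{DT}, define polynomials $f(z)$ and $W(z)=z^{n-1}\sum_{j\geq0}w_jz^j$ by
\begin{equation}\label{eq:fW}
f(z)-f(z-1)=\partial^n(z^n\zeta(z)),\qquad f(0)=0,\qquad (2\sinh(\partial/2))^{n-1}W=f.
\end{equation}
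The last equation has a unique solution divisible by $z^{n-1}$, since the operator in it is $\partial^{n-1}$ times a power series in $\partial$ with constant term $1$. The map $\zeta\mapsto W$ is linear, and $W$ has the same leading term as $z^n\zeta(z)$. Set
\[
P(\lambda)=\sum_{j\geq0}w_jh_j(\lambda+\rho),
\]
where $h_j$ is the complete symmetric polynomial of degree $j$. The following statement is proved in Section \ref{sec:casimir}, independently of the results of this section.

\begin{proposition}\label{prop:casimir}
There is a central element $C$ of $U(\gl_n)$, acting on every $M_0(\lambda)$ by $P(\lambda)$, such that $\Omega=\sum_ix_iy_i+C$ is central in $H_\zeta$.
\end{proposition}

Let $\tau(\nu)=\dim U(\nn^-)_{-\nu}$. The determinant formula of \cite{DT} reads as follows.

\begin{theorem}\label{thm:det}
Up to a nonzero factor independent of $\lambda$ and $\zeta$,
\[
\det S_\nu(\lambda)=\prod_{i=1}^n\prod_{k\geq1}\bigl(P(\lambda)-P(\lambda-k\eps_i)\bigr)^{\tau(\nu-k\eps_i)}
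\prod_{\alpha\in\Delta^+(\gl_n)}\prod_{k\geq1}\bigl((\lambda+\rho,\alpha)-k\bigr)^{\tau(\nu-k\alpha)}.
\]
\end{theorem}

We will deduce it from the finer Theorem \ref{thm:eigen}. We first describe how the factors depend on $\zeta$. Put $D_\lambda(z)=\prod_i(z-\ell_i)$, and let $q_\lambda(z)$ be the quotient when $W$ is divided by $D_\lambda$ with remainder. Since $D_\lambda$ is monic, $q_\lambda$ is polynomial in $\lambda$. Let $[z^{-1}]$ denote the coefficient of $z^{-1}$ in an expansion at infinity. From $1/D_\lambda=\sum_jh_j(\lambda+\rho)z^{-n-j}$ we get
\begin{equation}\label{eq:P}
P(\lambda)=[z^{-1}]\,W/D_\lambda .
\end{equation}

\begin{lemma}\label{lem:q}
For each $\lambda$, the map $\zeta\mapsto q_\lambda$ is a linear automorphism of $\mathcal Z$ that fixes $1$, and
\[
P(\lambda)-P(\lambda-k\eps_i)=k\,q_\lambda(\ell_i-k).
\]
\end{lemma}

\begin{proof}
The map is linear and preserves leading terms, which proves the first claim. For the second, note that $1/D_\lambda-1/D_{\lambda-k\eps_i}=k/((z-\ell_i+k)D_\lambda)$ and $W/D_\lambda=q_\lambda+O(z^{-1})$. By \eqref{eq:P}, the difference in question is $k\,[z^{-1}]\,q_\lambda(z)/(z-\ell_i+k)=k\,q_\lambda(\ell_i-k)$.
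\end{proof}

Define an operator $T$ on every induced module $\CC[x]\otimes E$ by
\begin{equation}\label{eq:T}
Tv=\sum_{|b|=d}\frac{x^by^b}{b!}\,v\qquad\text{for $v$ of degree $d$}.
\end{equation}
It commutes with $\gl_n$, because $\{x^b/b!\}$ and $\{y^b\}$ are dual bases for an invariant pairing of $\Sym^dV^*$ with $\Sym^dV$. For $\zeta=1$ it is the identity, by Taylor's formula.

The space $M(\lambda)/\nn_0^-M(\lambda)$ has a basis formed by the classes of $x^av_\lambda$, $a\in\NN^n$. Their weights are distinct, so there are scalars $t_a=t_a(\lambda,\zeta)$ with
\[
T(x^av_\lambda)\equiv t_a\,x^av_\lambda\pmod{\nn_0^-M(\lambda)}.
\]

\begin{lemma}\label{lem:t}
\textup{1.} The function $t_a(\lambda,\zeta)$ is a polynomial, homogeneous of degree $|a|$ in $\zeta$, and $t_a(\lambda,1)=1$.

\textup{2.} The operator $T$ acts by $t_a$ on the summand $V_{\lambda-a}$ in \eqref{eq:pieri} and on the summand $M_{(a)}$ in \eqref{eq:generic}.
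\end{lemma}

\begin{proof}
Identify $M(\lambda)$ with $U(\nn^-)$. The action of $\nn^-$ is then independent of $\lambda$ and $\zeta$. By \eqref{eq:action}, the action of $V$ is polynomial in $\lambda$ and linear in $\zeta$. Together with \eqref{eq:T}, this proves the first statement.

Both decompositions are multiplicity free, so $T$ acts on each summand by a scalar. A highest weight vector of the summand has weight $\lambda-a$ and has nonzero image in the $\nn_0^-$-coinvariants of the whole module. These coinvariants are a quotient of $M(\lambda)/\nn_0^-M(\lambda)$, compatibly with $T$. Hence the scalar is $t_a$.
\end{proof}

\begin{theorem}\label{thm:eigen}
For all $\lambda$, $\zeta$ and $a\in\NN^n$,
\[
t_a=\prod_{i=1}^n\prod_{k=1}^{a_i}q_\lambda(\ell_i-k)=\frac1{a!}\prod_{i=1}^n\prod_{k=1}^{a_i}\bigl(P(\lambda)-P(\lambda-k\eps_i)\bigr).
\]
\end{theorem}

\begin{proof}
The two products agree by Lemma \ref{lem:q}. Everything is polynomial in $\lambda$, so we may fix a generic $\lambda$. The $|a|$ numbers $\ell_i-k$, $1\leq k\leq a_i$, are then distinct. By Lemma \ref{lem:q}, and because $m\geq 1$, the linear forms $\zeta\mapsto q_\lambda(\ell_i-k)$ on $\mathcal Z$ are nonzero and pairwise non-proportional. It is enough to show that $t_a$ vanishes whenever one of them does. Indeed, $t_a$ is then divisible by their product. The ratio is constant in $\zeta$ by degree, and it equals $1$ at $\zeta=1$.

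So suppose that $q_\lambda(\ell_i-k)=0$ with $1\leq k\leq a_i$, and put $b=k\eps_i$. Among the summands $M_0(\lambda-b+\eps_j)$ of $V\otimes M_{(b)}$, only the one with $j=i$ occurs in $M(\lambda)$. Therefore $\Hom_{\gl_n}(V\otimes M_{(b)},M(\lambda))$ is one dimensional. It contains the action map $y_j\otimes v\mapsto y_jv$ and the nonzero map $y_j\otimes v\mapsto\partial v/\partial x_j$. Thus there is a scalar $c$ with
\[
y_jv=c\,\partial v/\partial x_j\qquad\text{for all $j$ and all }v\in M_{(b)}.
\]
By Proposition \ref{prop:casimir}, $\Omega$ acts on $M(\lambda)$ by $P(\lambda)$, and $C$ acts on $M_{(b)}$ by $P(\lambda-b)$. Euler's identity gives
\[
ck\,v=\sum_jx_jy_jv=\bigl(P(\lambda)-P(\lambda-b)\bigr)v=k\,q_\lambda(\ell_i-k)\,v=0.
\]
Hence $c=0$, and a highest weight vector of $M_{(b)}$ is killed by $\nn^+$.

This vector defines a nonzero homomorphism $M(\lambda-b)\to M(\lambda)$. As in the classical theory, it is injective because $U(\nn^-)$ has no zero divisors. Its image $N$ lies in degrees at least $k\geq1$. Since $a-b\in\NN^n$, the decomposition \eqref{eq:generic} for $\lambda-b$ shows that $N$ contains a copy of $M_0(\lambda-a)$, and this copy can only be $M_{(a)}$. A monomial of degree $|a|$ in the $y_j$ therefore maps $M_{(a)}$ into the degree zero part of $N$, which is zero. So $T$ kills $M_{(a)}$, and $t_a=0$.
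\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Again we may take $\lambda$ generic. Let $S^0$ be the Shapovalov form on $M_0(\lambda)$, and let $\tau_0(\nu)=\dim U(\nn_0^-)_{-\nu}$, so that $\tau(\nu)=\sum_{a\in\NN^n}\tau_0(\nu-a)$. Define a form $B$ on $M(\lambda)$ by
\[
B(x^au,x^bu')=\delta_{ab}\,a!\,S^0(u,u')\qquad(u,u'\in M_0(\lambda)).
\]
For $v$ of degree $|a|$ we have $S(x^au,v)=S^0(u,y^av)=B(x^au,Tv)$. Taking determinants on $M(\lambda)_{\lambda-\nu}$ and using Lemma \ref{lem:t}, we obtain, up to a nonzero constant,
\begin{equation}\label{eq:det}
\det S_\nu(\lambda)=\prod_{a\in\NN^n}t_a^{\,\tau_0(\nu-a)}\det S^0_{\nu-a}(\lambda).
\end{equation}
By Theorem \ref{thm:eigen}, the factor $P(\lambda)-P(\lambda-k\eps_i)$ appears here with exponent $\sum_{a:\,a_i\geq k}\tau_0(\nu-a)=\tau(\nu-k\eps_i)$. Shapovalov's formula for $\gl_n$ (\cite{Sh}, \cite{KK}) says that $\det S^0_\mu(\lambda)$ is a nonzero constant times
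\[
\prod_{\alpha\in\Delta^+(\gl_n)}\prod_{k\geq1}\bigl((\lambda+\rho,\alpha)-k\bigr)^{\tau_0(\mu-k\alpha)}.
\]
So $(\lambda+\rho,\alpha)-k$ appears with exponent $\sum_a\tau_0(\nu-a-k\alpha)=\tau(\nu-k\alpha)$.
\end{proof}

\begin{remark}
The formula just quoted also follows from \eqref{eq:det} by induction on $n$. For $\zeta=z$, the algebra $H_\zeta$ is the quotient of $U(\gl_{n+1})$ by the identity matrix, with $y_i=e_{i,n+1}$ and $x_i=e_{n+1,i}$. Put $\lambda_{n+1}=-\sum_{j\leq n}\lambda_j$. Then $q_\lambda(z)=z-\lambda_{n+1}+\frac{n+1}2$, and $q_\lambda(\ell_i-k)=\lambda_i-\lambda_{n+1}+n+1-i-k$ is the factor attached to the root $\eps_i-\eps_{n+1}$.
\end{remark}

\section{The Casimir Element of $H_\zeta(\gl_n)$}\label{sec:casimir}

Here we prove Proposition \ref{prop:casimir}. The integral formula for the commutator is from \cite{EGG}, Section 4.2. The construction of $C$, and the idea of evaluating it by Weyl's character formula, are from \cite{DT}. We shorten the evaluation by an interpolation argument.

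\subsection{Center}

Let $p$ run over the orthogonal projections of rank one in $V$, and let $dp$ be the unitarily invariant measure of total mass $1/(n-1)!$. We have $\tr\Sym^jp=1$, so by Schur's lemma $\int\Sym^jp\,dp$ is the scalar $j!/(n+j-1)!$. Multiply by $\Sym^jA$ and take the trace. Since $pA$ has rank at most one, this gives
\[
\det(1-sA)^{-1}=\sum_{j\geq0}s^j\tr\Sym^jA=\sum_{j\geq0}\frac{(n+j-1)!}{j!}\,s^j\int(\tr pA)^j\,dp .
\]
Differentiate with respect to $A$ in the direction $y\otimes x$. The left side becomes $s$ times \eqref{eq:gen}, and the symmetrization of $(\tr pA)^j$ is the power $p^j$ taken in $U(\gl_n)$. Hence $r_j(y,x)=\frac{(n+j)!}{j!}\int(x,p(y))\,p^j\,dp$. By \eqref{eq:fW},
\begin{equation}\label{eq:integral}
[y,x]=\int(x,p(y))\,\bigl(f(p)-f(p-1)\bigr)\,dp,
\end{equation}
where the polynomials are evaluated in $U(\gl_n)$ and $1$ is the unit of that algebra.

Define
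\[
C=\int f(p)\,dp\in U(\gl_n).
\]
This element is invariant under the unitary group, so it is central in $U(\gl_n)$. Thus $\Omega=\sum_ix_iy_i+C$ commutes with $\gl_n$. In $H_\zeta$, the element $y-p(y)$ commutes with $p$, while $p(y)\,p=(p-1)\,p(y)$. It follows that $[y,f(p)]=(f(p-1)-f(p))\,p(y)$, and \eqref{eq:integral} gives
\[
\Bigl[y,\sum_ix_iy_i\Bigr]=\int\bigl(f(p)-f(p-1)\bigr)\,p(y)\,dp=-[y,C].
\]
So $\Omega$ commutes with $V$. Transposition preserves $dp$, so $\sigma(\Omega)=\Omega$, and $\Omega$ commutes with $V^*$ as well.

\subsection{Action on the Verma Module}

The scalar by which $C$ acts on $M_0(\lambda)$ is polynomial in $\lambda$, so it suffices to compute it on $V_\lambda$ for dominant $\lambda$. Every $p$ is conjugate to $e_{11}$ under $SU(n)$. Taking the trace of $C$, and using \eqref{eq:fW} and $(e^{c\partial}f)(0)=f(c)$, we find that this scalar is
\[
\frac{\tr_{V_\lambda}f(e_{11})}{(n-1)!\,\dim V_\lambda}=(F(\partial)W)(0),\qquad\text{where}\quad
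F(s)=\frac{(2\sinh(s/2))^{n-1}\,\tr_{V_\lambda}e^{se_{11}}}{(n-1)!\,\dim V_\lambda}.
\]
For distinct real $s_2,\ldots,s_n$, Weyl's character formula \cite{FH} reads
\[
\tr_{V_\lambda}\bigl(e^{\sum_js_je_{jj}}\bigr)\prod_{j\geq2}2\sinh\frac{s_1-s_j}2=\frac{\det(e^{\ell_is_j})_{i,j}}{\prod_{2\leq j<k}2\sinh\frac{s_j-s_k}2}.
\]
As a function of $s_1$, the right side lies in the span of $e^{\ell_1s_1},\ldots,e^{\ell_ns_1}$. This span is finite dimensional, hence closed under pointwise limits. Letting $s_2,\ldots,s_n\to0$ on the left, we get $F(s)=\sum_ic_ie^{\ell_is}$ for some constants $c_i$.

Consequently the linear functional $G\mapsto(F(\partial)G)(0)=\sum_ic_iG(\ell_i)$ on $\CC[z]$ kills all multiples of $D_\lambda$. Since $F(s)=s^{n-1}/(n-1)!+O(s^n)$, it also kills $1,z,\ldots,z^{n-2}$ and sends $z^{n-1}$ to $1$. These properties determine the functional, and $G\mapsto[z^{-1}]\,G/D_\lambda$ has them too. By \eqref{eq:P}, $(F(\partial)W)(0)=P(\lambda)$. This proves Proposition \ref{prop:casimir}. \qed

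\section{Finite Dimensional Representations}\label{sec:finite}

By Lie's theorem, a nonzero finite dimensional $H_\zeta$ module contains a common eigenvector of the solvable Lie algebra $\hh\oplus\nn^+$. This vector is killed by the derived algebra $\nn^+$. So every irreducible finite dimensional module is some $L(\lambda)$, and $\lambda$ is determined as its highest weight.

\subsection{Classification and Rectangular Shape}

For $1\leq i\leq n$, let $k_i$ be the least $k\in\NN$ with $P(\lambda)=P(\lambda-(k+1)\eps_i)$, or $\infty$ if there is none. For dominant $\lambda$, put
\[
\nu_i=\min(k_i,\lambda_i-\lambda_{i+1})\quad(i<n),\qquad\nu_n=k_n .
\]
The next statement is Theorem 4.1 of \cite{DT}, with part (b) extended to all dominant weights.

\begin{theorem}\label{thm:main}
\textup{(a)} The module $L(\lambda)$ has finite dimension exactly when $\lambda$ is dominant and $k_n<\infty$.

\textup{(b)} For every dominant $\lambda$, there is an isomorphism of $\gl_n$ modules
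\[
L(\lambda)\cong\bigoplus_{a\in\NN^n,\ a_i\leq\nu_i}V_{\lambda-a}.
\]
\end{theorem}

\begin{proof}
Let $\lambda$ be dominant. The module $\CC[x]\otimes V_\lambda$ is a nonzero quotient of $M(\lambda)$, so $L(\lambda)$ is its quotient by its maximal proper submodule $J$. We claim that $J=\ker T$.

Submodules are graded, since the identity matrix acts in degree $d$ by $\sum_i\lambda_i-d$. As $V_\lambda$ is irreducible, a submodule is proper exactly when its degree zero part vanishes. If $v$ has degree $d$, the degree zero part of $H_\zeta v=\CC[x]U(\gl_n)\CC[y]v$ is $\sum_{|b|=d}U(\gl_n)y^bv$. Thus $v\in J$ if and only if $y^bv=0$ whenever $|b|=d$. These vectors $y^bv\in V_\lambda$ are the coefficients of $Tv$ in the basis $\{x^b/b!\}$, which proves the claim.

By Lemma \ref{lem:t}, $L(\lambda)$ is therefore the sum of those $V_{\lambda-a}$ in \eqref{eq:pieri} for which $t_a\neq0$. By Theorem \ref{thm:eigen}, $t_a\neq0$ if and only if $a_i\leq k_i$ for all $i$. This proves (b). The sum in (b) is finite exactly when $k_n<\infty$, and a highest weight vector in a finite dimensional $\gl_n$ module has dominant weight. This proves (a).
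\end{proof}

In particular, the character of $L(\lambda)$ is
\begin{equation}\tag{$*$}
\sum_{0\leq a_i\leq\nu_i}\frac{\sum_{w\in S_n}(-1)^we^{w(\lambda-a+\rho)}}{\sum_{w\in S_n}(-1)^we^{w\rho}} .
\end{equation}

\begin{example}
Let $n=2$ and $\zeta=z^2$. Then $f=4z^3+6z^2+2z$ and $W=z^4+2z^3+\frac12z^2-\frac12z$. For $\lambda=0$ we have $D_\lambda=z^2-\frac14$ and $q_\lambda=(z+\frac12)(z+\frac32)$. The roots of $q_\lambda$ are $\ell_1-1$ and $\ell_2-1$, so $k_1=k_2=0$ and $L(0)$ is one dimensional. This agrees with the defining relations, since $r_2(y,x)$ has no constant term.
\end{example}

\subsection{Representations with a Prescribed Shape}

We finish with Theorem 4.2 of \cite{DT}.

\begin{theorem}
Let $\lambda$ be dominant, and let $\nu\in\NN^n$ satisfy $\nu_i\leq\lambda_i-\lambda_{i+1}$ for $i<n$. Then for some $\zeta$ of degree $n$, the module $L(\lambda)$ is finite dimensional with character \textup{($*$)}.
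\end{theorem}

\begin{proof}
By Lemma \ref{lem:q} with $m=n$, we can choose $\zeta$ so that $q_\lambda(z)=\prod_i(z-\ell_i+\nu_i+1)$. The $n$ strings $\ell_i-1,\ell_i-2,\ldots,\ell_i-\nu_i-1$ are pairwise disjoint, because $\nu_i+1\leq\ell_i-\ell_{i+1}$ for $i<n$. The roots of $q_\lambda$ are precisely their last terms. By Lemma \ref{lem:q}, $k_i=\nu_i$ for all $i$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
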